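\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\GF}{\mathsf{GF}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Safe}{\mathsf{Safe}}

\title{Subgame optimal strategies in concurrent games:\\ a proof without value areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
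\maketitle

\begin{abstract}
We consider finite concurrent stochastic games with a prefix-independent win/lose objective. Bordais, Bouyer and Le Roux proved two facts about them: 1) a subgame optimal strategy exists as soon as some locally optimal strategy has positive value wherever the game does; 2) there is then a positional one, provided that positional strategies suffice for subgame almost-sure winning. Their proof cuts the game into value areas, solves one derived game per area, and glues the solutions.

We give a short, self-contained proof that only separates value zero from positive value. The first fact is proved inside the given game, and the second with a single derived game. The method also yields their characterization of subgame optimality and their theorems on finite-choice strategies.
\end{abstract}

\section{Introduction}

In finite turn-based stochastic games with a prefix-independent objective, optimal strategies always exist, and they need no more memory than almost-surely winning ones. This was shown by Gimbert and Horn~\cite{GH10}. Both statements fail in concurrent games, where the two players move simultaneously. Optimal strategies may be missing already for reachability~\cite{Everett57}. For co-B\"uchi objectives they may exist and yet need infinite memory~\cite{BBL22}.

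Bordais, Bouyer and Le Roux~\cite{BBL23} obtained a concurrent counterpart by turning to \emph{subgame optimal} strategies, which achieve the value after every history. Their main theorem~\cite[Thm.~2]{BBL23} has two parts.
\begin{itemize}
\item \emph{Existence.} There is a subgame optimal strategy if and only if some strategy is both locally optimal and positively-optimal.
\item \emph{Transfer.} If the objective admits positional subgame almost-surely winning strategies whenever it admits any, then the same holds for subgame optimal strategies.
\end{itemize}
Their proof is organized around \emph{value areas}, the sets of states that share a value. They show that plays settle in an area and bound the expected value of that area. They then derive one game per area and prove that its values are positive. In each of these games they build an almost-surely winning strategy, as the limit of a sequence of strategies. Finally they glue the pieces together.

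We show that the areas can be dispensed with. Call a play \emph{safe} if it never visits a state of value $0$. Our proof has three steps.
\begin{enumerate}
\item A strategy is subgame optimal if and only if it is locally optimal and, after every history, the safe losing plays have probability $0$ (Theorem~\ref{thm:char}). The reason is that local optimality alone keeps the play safe with probability at least the value.
\item Restarting a positively-optimal strategy whenever its value gets too low makes it win the safe plays, and preserves local optimality (Lemma~\ref{lem:reset}). This gives existence, with no derived game.
\item Winning the safe plays is the same as winning almost surely once the states of value $0$ have been made winning. Hence one derived game gives the transfer, with no gluing (Lemma~\ref{lem:derived}).
\end{enumerate}
The only external results used in these steps are L\'evy's 0-1 law and the fact that a polytope has finitely many vertices. We do not need the determinacy of Blackwell games, a reduction to deterministic opponents, or the convergence of values along a play. The other theorems of~\cite{BBL23}, including the finite-memory version of the transfer, follow with little additional work.

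\medskip
\textbf{Related works.}
The results reproved here are those of~\cite{BBL23}. That paper, whose numbering we use, is our point of comparison; see also Bordais's thesis~\cite{Bordais23}. We take two devices from it: restricting Player $\A$ to the vertices of her polytopes of locally optimal moves, and a gadget in which she chooses the colors. Slicing concurrent games by value appears earlier in~\cite{CAH06}.

Restarting is a known technique. Reset strategies are used in~\cite{GH10} and~\cite{BBL23}, and Gimbert and Kelmendi~\cite{GK} show by martingale arguments that resets are almost surely finite in number. Our telescoping count is an argument of that kind. See~\cite{MY15,FHMP21} for subgame $\varepsilon$-optimal strategies in concurrent games, and~\cite{Chatterjee07} for the use of L\'evy's law with tail objectives in these games.

Splitting optimality into a one-step condition and a condition at infinity goes back to the thrifty and equalizing strategies of Dubins and Savage~\cite{DS65}; see~\cite{FHMP21} for stochastic games. The lower bound on the probability of staying safe is standard, see for instance~\cite[Lem.~1]{KMST24}. For Markov decision processes, Kiefer, Mayr, Shirmohammadi and Wojtczak~\cite{KMSW17} reduce optimality to almost-sure winning with a single derived process, which they obtain by conditioning on the objective. What we add is the observation that the condition at infinity need only concern safe plays, and the shorter proof that follows from it.

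\medskip
\textbf{Structure of the paper.}
Sections~\ref{sec:prelim} to~\ref{sec:games} set up the model. Section~\ref{sec:char} characterizes subgame optimal strategies, and Section~\ref{sec:transfer} proves the main theorem. Section~\ref{sec:choice}, which is not needed for it, treats finite-choice strategies.

\section{Preliminaries}
\label{sec:prelim}

Let $Q$ be a finite set. We write $Q^*$, $Q^+$ and $Q^\omega$ for the finite, non-empty finite and infinite sequences over $Q$, and $\last(\rho)$ for the last element of $\rho\in Q^+$. The set of probability distributions on $Q$ is $\Dist(Q)$. We use two standard facts on random sequences $X_0X_1\cdots\in Q^\omega$.
\begin{itemize}
\item \emph{L\'evy's 0-1 law}~\cite[Ch.~14]{Williams91}. For every Borel set $E\subseteq Q^\omega$, almost surely $\Prob[E\mid X_0,\dots,X_n]\to\one_E$.
\item \emph{Agreement.} Suppose that two random sequences start from the same element and have the same next-step distribution after each sequence of a set $S\subseteq Q^+$. Then they give the same probability to every Borel set of sequences all of whose non-empty prefixes are in $S$. (Stopped at their first prefix outside $S$, they have the same law.)
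\end{itemize}

\section{Game forms}
\label{sec:gf}

A \emph{game form} over $Q$ is a table $p:A\times B\to\Dist(Q)$, where $A$ and $B$ are the non-empty finite action sets of Players $\A$ and $\B$. A \emph{$\GF$-strategy} is a distribution on the actions of one player, and $p$ is extended bilinearly to $\GF$-strategies.

If $E\subseteq\Dist(A)$ is finite and $y\in\Dist(E)$, the \emph{barycenter} of $y$ is $\bar y:=\sum_{x\in E}y(x)\,x\in\Dist(A)$. Drawing $x$ according to $y$ and then playing $x$ has the same effect as playing $\bar y$: for all $b\in B$, we have $\sum_x y(x)\,p(x,b)=p(\bar y,b)$.

\begin{proposition}[{\cite[Thm.~1.1]{Ziegler95}}]
\label{prop:polytope}
A subset of $\Dist(A)$ defined by finitely many non-strict linear inequalities is the convex hull of a finite set.
\end{proposition}

\section{Concurrent games and optimal strategies}
\label{sec:games}

\subsection{Games, strategies and values}

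\begin{definition}[Concurrent game]
A \emph{game} $\G$ consists of a non-empty finite set $Q$ of states, a game form $p(q,\cdot,\cdot):A_q\times B_q\to\Dist(Q)$ at each $q\in Q$, a coloring $\col:Q\to\K$ with $\K$ finite, and a Borel \emph{objective} $W\subseteq\K^\omega$. The objective is always \emph{prefix-independent}: for all $k\in\K$ and $\kappa\in\K^\omega$, we have $k\kappa\in W\Leftrightarrow\kappa\in W$.
\end{definition}

This is the model of~\cite{BBL23}, with the Nature states absorbed into $p$. A \emph{play} is an element of $Q^\omega$. It is \emph{winning} if its sequence of colors is in $W$, and we also write $W$ for the set of winning plays. A \emph{history} is any element of $Q^+$.

\begin{definition}[Strategies]
A Player $\A$ \emph{strategy} $\sigma$ maps each history $\rho$ to some $\sigma(\rho)\in\Dist(A_{\last(\rho)})$. It is \emph{positional} if $\sigma(\rho)$ depends only on $\last(\rho)$, and \emph{deterministic} if each $\sigma(\rho)$ is concentrated on one action. Player $\B$ strategies, written $\tau$, are defined in the same way.
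\end{definition}

Two strategies and a history $\rho$ define a law $\Prob^{\sigma,\tau}_\rho$ for the rest of the play $X_0X_1\cdots$. We set $X_0:=\last(\rho)$ and write $H_n:=\rho X_1\cdots X_n$ for the history after $n$ more steps. Given $H_n$, the state $X_{n+1}$ has distribution $p(X_n,\sigma(H_n),\tau(H_n))$.

\begin{definition}[Values]
The value of $\sigma$ after $\rho$ and the value of a state $q$ are
\[
\chi_\sigma(\rho):=\inf_\tau\Prob^{\sigma,\tau}_\rho[W],
\qquad
\chi(q):=\sup_\sigma\chi_\sigma(q).
\]
We let $Q_+:=\{q\in Q\mid\chi(q)>0\}$ and $Q_0:=Q\setminus Q_+$.
\end{definition}

What $\sigma$ does after $\rho$ is itself a strategy from $\last(\rho)$. Hence $\chi_\sigma(\rho)\le\chi(\last(\rho))$.

\subsection{Kinds of strategies}

\begin{definition}[Notions of optimality]
A Player $\A$ strategy $\sigma$ is
\begin{itemize}
\item \emph{positively-optimal} if $\chi_\sigma(q)>0$ for all $q\in Q_+$;
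\item \emph{optimal} if $\chi_\sigma(q)=\chi(q)$ for all $q\in Q$;
\item \emph{subgame optimal} if $\chi_\sigma(\rho)=\chi(\last(\rho))$ for all $\rho\in Q^+$;
\item \emph{subgame almost-surely winning} if $\chi_\sigma(\rho)=1$ for all $\rho\in Q^+$.
\end{itemize}
\end{definition}

The next lemma contains all that we need to know about the value of a strategy.

\begin{lemma}
\label{lem:value}
Let $\sigma$ be a Player $\A$ strategy and $\rho$ a history ending in $q$.
\begin{enumerate}
\item For all $b\in B_q$, we have $\chi_\sigma(\rho)\le\sum_{q'}p(q,\sigma(\rho),b)(q')\,\chi_\sigma(\rho q')$.
\item For all $\tau$, the losing plays with $\limsup_n\chi_\sigma(H_n)>0$ have probability $0$ under $\Prob^{\sigma,\tau}_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Player $\B$ can play $b$ and then, after each $\rho q'$, hold the probability of $W$ to at most $\chi_\sigma(\rho q')+\varepsilon$. Here $\varepsilon>0$ is arbitrary.

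2. By prefix-independence, $\Prob^{\sigma,\tau}_\rho[W\mid H_n]=\Prob^{\sigma,\tau}_{H_n}[W]\ge\chi_\sigma(H_n)$. By L\'evy's law, the left-hand side tends to $0$ on almost every losing play.
\end{proof}

\section{Two conditions for subgame optimality}
\label{sec:char}

The first condition is that of~\cite{BBL23}: the value does not decrease in expectation.

\begin{definition}[Locally optimal strategies]
For $q\in Q$, let $\Opt_q$ be the set of all $x\in\Dist(A_q)$ such that
\[
\chi(q)\le\sum_{q'}p(q,x,b)(q')\,\chi(q')\qquad\text{for all }b\in B_q.
\]
A strategy $\sigma$ is \emph{locally optimal} if $\sigma(\rho)\in\Opt_{\last(\rho)}$ for all histories $\rho$.
\end{definition}

The set $\Opt_q$ is convex, and it is all of $\Dist(A_q)$ when $q\in Q_0$. The second condition depends on the values only through the set $Q_+$.

\begin{definition}[Winning the safe plays]
Let $\Safe$ be the event that $X_n\in Q_+$ for all $n\ge0$. A strategy $\sigma$ \emph{wins the safe plays} if $\Prob^{\sigma,\tau}_\rho[\Safe\setminus W]=0$ for all $\rho$ and $\tau$.
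\end{definition}

\begin{theorem}
\label{thm:char}
A Player $\A$ strategy is subgame optimal if and only if it is locally optimal and wins the safe plays.
\end{theorem}

\begin{proof}
Let $\sigma$ be subgame optimal, so that $\chi_\sigma=\chi\circ\last$. Then Lemma~\ref{lem:value}.1 says that $\sigma$ is locally optimal. Along a safe play we have $\chi_\sigma(H_n)\ge\min_{q\in Q_+}\chi(q)>0$, so $\sigma$ wins the safe plays by Lemma~\ref{lem:value}.2.

Conversely, let $\sigma$ satisfy both conditions. Fix $\rho$ and $\tau$, and let $\Prob:=\Prob^{\sigma,\tau}_\rho$. Let $S_n$ be the event that $X_0,\dots,X_n\in Q_+$. Since $\chi$ vanishes outside $Q_+$, local optimality gives
\[
\Exp[\chi(X_{n+1})\one_{S_{n+1}}]=\Exp[\chi(X_{n+1})\one_{S_n}]\ge\Exp[\chi(X_n)\one_{S_n}].
\]
Hence $\chi(\last(\rho))\le\Exp[\chi(X_n)\one_{S_n}]\le\Prob[S_n]$ for all $n$. In the limit, $\chi(\last(\rho))\le\Prob[\Safe]\le\Prob[W]$.
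\end{proof}

The characterization by value areas follows. We record it for completeness and do not use it later. For $u>0$, let $T_u$ be the event that $\chi(X_n)=u$ for all large $n$.

\begin{corollary}[{\cite[Thm.~1]{BBL23}}]
A strategy $\sigma$ is subgame optimal if and only if it is locally optimal and $\Prob^{\sigma,\tau}_\rho[T_u\setminus W]=0$ for all $\rho$, all deterministic $\tau$ and all $u>0$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma~\ref{lem:value} as above. For sufficiency, we check that $\sigma$ wins the safe plays. Let first $\tau$ be deterministic. The sequence $\chi(X_n)$ is a bounded submartingale, so it converges almost surely~\cite[Ch.~11]{Williams91}. As it takes finitely many values, almost every safe play lies in one of finitely many $T_u$ with $u>0$, and so is winning.

For arbitrary $\tau$, draw independently an action $d(\pi)$ according to $\tau(\pi)$ for each history $\pi$. This gives a random deterministic strategy $d$. The law $\Prob^{\sigma,\tau}_\rho$ is the average of the laws $\Prob^{\sigma,d}_\rho$, as both agree on cylinders. So $\Safe\setminus W$ is null for it too.
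\end{proof}

\section{From almost-sure winning to subgame optimality}
\label{sec:transfer}

\begin{definition}[\textsf{PSAW} objectives~\cite{BBL23}]
An objective $W$ is \emph{positionally subgame almost-surely winnable} (\textsf{PSAW}) if every game with objective $W$ that has a subgame almost-surely winning strategy has a positional one.
\end{definition}

\begin{theorem}[{\cite[Thm.~2]{BBL23}}]
\label{thm:main}
Let $\G$ be a game with a prefix-independent objective $W\neq\emptyset$. The following are equivalent:
\begin{itemize}
\item[a.] $\G$ has a subgame optimal strategy;
\item[b.] $\G$ has a strategy that is optimal and locally optimal;
\item[c.] $\G$ has a strategy that is positively-optimal and locally optimal.
\end{itemize}
If they hold and $W$ is \textsf{PSAW}, then $\G$ has a positional subgame optimal strategy.
\end{theorem}

In view of Theorem~\ref{thm:char}, there are two things to do. To go from \textit{c} to \textit{a}, we must make a strategy win the safe plays without spoiling local optimality. For the transfer, we must express the two conditions of Theorem~\ref{thm:char} as almost-sure winning in some game with objective $W$. We start with the first task.

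\begin{lemma}
\label{lem:reset}
If $\sigma$ is positively-optimal, then some strategy $\hat\sigma$ wins the safe plays and uses, at each state, only $\GF$-strategies that $\sigma$ uses at that state.
\end{lemma}

\begin{proof}
Choose $\theta>0$ such that $\chi_\sigma(q)\ge2\theta$ for all $q\in Q_+$. Player $\A$ remembers a suffix $m(\rho)$ of the history and plays $\hat\sigma(\rho):=\sigma(m(\rho))$, where $m(q):=q$ and
\[
m(\rho q):=
\begin{cases}
q & \text{if } q\in Q_+ \text{ and } \chi_\sigma(m(\rho)q)<\theta \quad\text{(a \emph{reset}),}\\
m(\rho)q & \text{otherwise.}
\end{cases}
\]
The claim on $\GF$-strategies is clear, and by construction
\begin{equation}
\label{eq:invariant}
\chi_\sigma(m(\rho))\ge\theta\qquad\text{whenever }\last(\rho)\in Q_+.
\end{equation}
Fix $\rho$ and $\tau$, and let $\Prob:=\Prob^{\hat\sigma,\tau}_\rho$.

\emph{Step 1: almost surely, there are finitely many resets.}
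Let $Z_n:=\chi_\sigma(m(H_n))$, and let $R_n$ be the event that a reset occurs at step $n$. A reset replaces a value below $\theta$ by a value of at least $2\theta$, so
\[
Z_{n+1}\ge\chi_\sigma(m(H_n)X_{n+1})+\theta\,\one_{R_{n+1}}.
\]
By Lemma~\ref{lem:value}.1 at the history $m(H_n)$, the first term on the right has expectation at least $\Exp[Z_n]$. Thus $\theta\,\Prob[R_{n+1}]\le\Exp[Z_{n+1}]-\Exp[Z_n]$. Summing over $n$, the expected number of resets is at most $1/\theta$.

\emph{Step 2: once the resets have stopped, safe plays are winning.}
There are countably many histories, and $W$ is prefix-independent. By Step~1, it is therefore enough to show that $\Prob^{\hat\sigma,\tau}_\pi[N]=0$ for each history $\pi$, where $N$ is the set of continuations of $\pi$ that are safe, losing and free of further resets.

Let $\tau'$ satisfy $\tau'(m(\pi)\eta)=\tau(\pi\eta)$ for all $\eta\in Q^*$. As long as there is no reset we have $m(\pi\eta)=m(\pi)\eta$. By agreement, $\Prob^{\hat\sigma,\tau}_\pi[N]=\Prob^{\sigma,\tau'}_{m(\pi)}[N]$. On $N$ the play is losing, while $\chi_\sigma(m(\pi)X_1\cdots X_n)\ge\theta$ for all $n$ by~\eqref{eq:invariant}. So the latter probability is $0$ by Lemma~\ref{lem:value}.2.
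\end{proof}

We turn to the second task, and assume that $\G$ has a subgame optimal strategy. By Theorem~\ref{thm:char} each $\Opt_q$ is non-empty. By Proposition~\ref{prop:polytope} it is the convex hull of a finite set $E_q$.

\begin{definition}[The derived game]
The game $\G^*$ has objective $W$ and states $Q\uplus\K$. The states of $Q$ keep their colors, and the state $k\in\K$ has color $k$.
\begin{itemize}
\item At $q\in Q_+$, Player $\A$ picks $x\in E_q$, Player $\B$ picks $b\in B_q$, and the next state is drawn from $p(q,x,b)$.
\item At a state of $Q_0\uplus\K$, Player $\A$ alone picks the next state in $\K$.
\end{itemize}
Every history of $\G$ is a history of $\G^*$. So a strategy $\sigma^*$ in $\G^*$ has a \emph{projection} to $\G$: it plays the barycenter of $\sigma^*(\rho)$ if $\last(\rho)\in Q_+$, and a fixed action at each state of $Q_0$.
\end{definition}

The sets $Q_+$ and $\Safe$ keep referring to the values in $\G$.

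\begin{lemma}
\label{lem:derived}
The game $\G^*$ has a subgame almost-surely winning strategy. The projection of any such strategy is subgame optimal in $\G$.
\end{lemma}

\begin{proof}
Let $\sigma$ be subgame optimal in $\G$, and fix a word $\kappa\in W$. For a history $\rho$ of $\G^*$, let $\rho|_Q$ be $\rho$ with the states outside $Q$ erased. Player $\A$ plays as follows after $\rho$.
\begin{itemize}
\item If $\rho$ ends in $q\in Q_+$, she plays a distribution on $E_q$ with barycenter $\sigma(\rho|_Q)$. There is one, because $\sigma$ is locally optimal.
\item Otherwise she picks the $n$-th letter of $\kappa$, where $n$ is the length of $\rho$.
\end{itemize}
Start from any history $\rho$, against any opponent. If the play is ever outside $Q_+$, then its colors end with a suffix of $\kappa$, so it is winning. While it stays in $Q_+$, it evolves as in $\G$ under $\sigma$ after $\rho|_Q$, against the same moves of Player $\B$. Since $\sigma$ wins the safe plays, $\Safe\setminus W$ is null by agreement. This proves the first claim.

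Now let $\sigma^*$ be any subgame almost-surely winning strategy in $\G^*$. Its projection is locally optimal, because $\Opt_q$ is convex and every $\GF$-strategy is allowed on $Q_0$. Take a history and an opponent in $\G$, and copy that opponent in $\G^*$. While the play stays in $Q_+$, the projection and $\sigma^*$ give the same next-state distributions. By agreement, $\Safe\setminus W$ has the same probability in both games, namely $0$. Theorem~\ref{thm:char} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:char} shows that \textit{a} implies \textit{b}, and \textit{b} trivially implies \textit{c}. Given $\sigma$ as in \textit{c}, the strategy $\hat\sigma$ of Lemma~\ref{lem:reset} is locally optimal and wins the safe plays. It is subgame optimal by Theorem~\ref{thm:char}, which gives \textit{a}.

Assume \textit{a}, and let $W$ be \textsf{PSAW}. By Lemma~\ref{lem:derived}, $\G^*$ has a subgame almost-surely winning strategy, hence a positional one. Its projection is positional, and it is subgame optimal by the same lemma.
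\end{proof}

\begin{remark}[Finite memory]
Fix a memory skeleton, that is, a deterministic automaton reading colors. It \emph{implements} a strategy if the move after $\rho$ depends only on $\last(\rho)$ and on the state of the automaton after reading the colors of $\rho$. Projection preserves this property. So the same proof gives the transfer for any fixed skeleton, as stated in the appendix of~\cite{BBL23}.
\end{remark}

\begin{remark}[Positive values everywhere]
A positively-optimal strategy always exists: choose, according to the first state, a strategy with positive value from that state. If $Q_+=Q$, every play is safe, and Lemma~\ref{lem:reset} gives a subgame almost-surely winning strategy. This is~\cite[Thm.~3]{BBL23}.
\end{remark}

\section{Strategies with finite choice}
\label{sec:choice}

The two remaining theorems of~\cite{BBL23} come from variants of Lemmas~\ref{lem:reset} and~\ref{lem:derived}.

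\begin{definition}[Finite choice]
A strategy $\sigma$ has \emph{finite choice} if, for every state $q$, the set $F_q:=\{\sigma(\rho)\mid\last(\rho)=q\}$ is finite.
\end{definition}

\begin{theorem}[{\cite[Thm.~4]{BBL23}}]
A game with a finite-choice optimal strategy has a finite-choice subgame optimal strategy.
\end{theorem}

\begin{proof}
Let $\sigma$ be optimal with finite choice. Define $m$ and $\hat\sigma$ as in Lemma~\ref{lem:reset}, but reset at $\rho q$ whenever $\chi_\sigma(m(\rho)q)<\chi(q)$. Then $\hat\sigma$ has finite choice. As $\sigma$ is optimal, $\chi_\sigma(m(\rho))=\chi(\last(\rho))$ for all $\rho$. In particular~\eqref{eq:invariant} holds for some $\theta>0$.

Let $\rho$ end in $q$, let $x:=\hat\sigma(\rho)\in F_q$, and let $b\in B_q$. Lemma~\ref{lem:value}.1 at $m(\rho)$ gives
\[
g(q,x,b):=\sum_{q'}p(q,x,b)(q')\,\chi(q')-\chi(q)
\ \ge\ \sum_{q'}p(q,x,b)(q')\,\bigl(\chi(q')-\chi_\sigma(m(\rho)q')\bigr).
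\]
The terms on the right are non-negative, so $\hat\sigma$ is locally optimal. Moreover, $g(q,x,b)>0$ whenever $b$ gives positive probability to a reset at the next step. There are finitely many triples $(q,x,b)$, so in that case $g(q,x,b)\ge\gamma$ for a constant $\gamma>0$. After any history and against any opponent, it follows that
\[
\gamma\,\Prob[R_{n+1}]\le\Exp[\chi(X_{n+1})]-\Exp[\chi(X_n)].
\]
So there are almost surely finitely many resets. Step~2 of Lemma~\ref{lem:reset} applies unchanged, and Theorem~\ref{thm:char} concludes.
\end{proof}

A game is \emph{turn-based} if at each state one of the players has a single action. An objective is \textsf{PSAWT} if it satisfies the definition of \textsf{PSAW} restricted to turn-based games. A color $k$ is \emph{neutral} if $k_0k_1\cdots\in W\Leftrightarrow k_0\,k\,k_1\,k\cdots\in W$ for all sequences of colors.

\begin{theorem}[{\cite[Thm.~5]{BBL23}}]
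Let $W$ be \textsf{PSAWT} with a neutral color. If a game with objective $W$ has a finite-choice subgame optimal strategy, then it has a positional subgame optimal strategy.
\end{theorem}

\begin{proof}
If $W=\emptyset$, every strategy is subgame optimal, so assume $W\ne\emptyset$. Let $\sigma$ be subgame optimal with finite choice; then $F_q\subseteq\Opt_q$. Make $\G^*$ turn-based as follows. At $q\in Q_+$, Player $\A$ picks $x\in F_q$, and the play moves to a new state $(q,x)$ with the neutral color. There Player $\B$ picks $b\in B_q$, and the next state is drawn from $p(q,x,b)$. By neutrality, erasing the new states from a play that never reaches $Q_0\uplus\K$ does not change its winner.

Let Player $\A$ pick $\sigma(\rho|_Q)$ after each history $\rho$ ending in $Q_+$, and spell a word of $W$ on $Q_0\uplus\K$ as before. After a history ending in $Q_+$, the new states visited are determined by the states of $Q$ visited. Thus every opponent induces an opponent in $\G$ with the same law for the states of $Q$, until $Q_0$ is reached. As in Lemma~\ref{lem:derived}, Player $\A$ wins almost surely. A history ending in a new state is followed by a state of $Q$, so her strategy is subgame almost-surely winning.

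Hence there is a positional subgame almost-surely winning strategy $\sigma^*$. In $\G$, play the barycenter of $\sigma^*(q)$ at each $q\in Q_+$, and a fixed action elsewhere. This strategy is positional and locally optimal. Any opponent in $\G$ can be copied in the turn-based game by ignoring the new states, and the states of $Q$ then have the same law in both games until $Q_0$ is reached. So the strategy wins the safe plays, and Theorem~\ref{thm:char} concludes.
\end{proof}

\end{document}
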